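\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Hd}{\mathcal{H}_d}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\CV}{CV}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\area}{area}

\title{\bf Random endomorphisms of projective spaces\\ without logarithmic integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\abstractname}{Résumé}
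\begin{abstract}
Nous déterminons quand les potentiels de Green d'une suite stationnaire d'endomorphismes de $\Pp^k$ convergent uniformément. Sous des conditions d'irréductibilité, nous obtenons ensuite courants de Green, équidistribution et mélange sans aucune hypothèse d'intégrabilité.
\end{abstract}

\renewcommand{\abstractname}{Abstract}
\begin{abstract}
We determine when the Green potentials of a stationary sequence of endomorphisms of $\Pp^k$ converge uniformly. Under irreducibility conditions, we then obtain Green currents, equidistribution and mixing with no integrability hypothesis at all.
\end{abstract}

Keywords: complex dynamics, random iteration, Green currents.

Classification: 32H50, 32U40, 37H12.

\section*{Introduction}

Let $f$ be a holomorphic endomorphism of $\Pp^k$ of degree $d\ge2$ and let $\omega$ be the Fubini--Study form. Forn{\ae}ss and Sibony showed that $d^{-n}(f^n)^*\omega$ converges to a current $T$ with continuous potential, the Green current (see \cite{FS1}). The preimages of a point outside an exceptional algebraic set equidistribute towards the Green measure $T^k$ (see \cite{BD}), and they do so exponentially fast (see \cite{DS4}).

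Several authors have replaced $f^n$ by a composition $F_n=f_n\circ\dots\circ f_1$. The Green current and measure still exist when the $f_n$ stay in a compact set of endomorphisms (see \cite{FS2,FW,Jo,Pe}). For arbitrary sequences, \cite{RS} and \cite{DS1} compare $F_n^*\omega^p$ with the pull-backs of generic linear subspaces, which leaves open the convergence of either. Our subject is random sequences that degenerate. Here is the setting.

The rational self-maps of degree $d$ are parametrized by a projective space $\Pp^N$. Let $\Hd$ be the set of holomorphic ones and $\Mm$ its complement. Throughout, $\ff=(f_n)_{n\ge1}$ is a stationary ergodic random sequence in $\Hd$, with law $\Prob$, and $\sigma$ is the shift. This covers i.i.d.\ sequences. It also covers the sequences of de Thélin \cite{dT1,dT2}, which are the typical orbits of a measurable self-map of $\Pp^N$ for an ergodic measure. Put
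$$\rho(f)=1+\log^+\frac1{\dist(f,\Mm)}.$$
The main theorem of \cite{dT1} says that if $\Ex\,\rho(f_1)<\infty$, then $d^{-n}F_n^*\omega$ converges almost surely to a current with continuous potential. For i.i.d.\ maps, Bayraktar \cite{Ba} obtained Hölder regularity under the same hypothesis. The one-dimensional results of \cite{Si} and \cite{DFT} also assume integrability conditions.

Theorem 1.1 of \cite{Ba} (we refer to the arXiv text) asserts moreover that convergence holds for every i.i.d.\ sequence. Its proof uses that almost surely $\dist(f_n,\Mm)\ge e^{-\epsilon n}$ for large $n$. By the Borel--Cantelli lemmas this is equivalent to $\Ex\,\rho(f_1)<\infty$, and we shall see that the assertion fails without some hypothesis.

We first locate the exact threshold for the classical construction. Write $d^{-n}F_n^*\omega=\omega+dd^cG_n$, with $G_n$ normalized as in \eqref{eq:Gn} below.

\begin{theorem}\label{th1}
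The following are equivalent:
\begin{itemize}
\item[(i)] $\frac1n\log\rho(f_n)\to0$ almost surely;
\item[(ii)] $\sup_n\osc G_n<\infty$ with positive probability;
\item[(iii)] almost surely $G_n$ converges uniformly, with speed $O(\lambda^{-n})$ for all $\lambda<d$.
\end{itemize}
They hold when $\Ex\log\rho(f_1)<\infty$. For i.i.d.\ maps they are equivalent to this condition, and also to:
\begin{itemize}
\item[(iv)] there is a measurable family $T(\ff)$ of positive closed $(1,1)$-currents of mass one, with bounded potentials, such that $f_1^*T(\sigma\ff)=d\,T(\ff)$.
\end{itemize}
\end{theorem}

So $\log(1/\dist)$ can be replaced by $\log\log(1/\dist)$. No weaker moment condition ensures even weak convergence (Proposition \ref{ex1}).

Our main results go beyond this threshold, where bounded potentials are no longer available. By a \emph{subvariety} we mean a non-empty algebraic subset of $\Pp^k$, possibly reducible, different from $\Pp^k$.

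\begin{theorem}\label{th2}
Let the $f_n$ be independent with law $\nu$. Assume that there is an irreducible algebraic subset $X$ of $\Hd$ such that
\begin{itemize}
\item[(a)] the restriction of $\nu$ to the regular part of $X$ is not carried by a locally pluripolar subset of that manifold;
\item[(b)] no subvariety $Z$ satisfies $f(Z)\subset Z$ for all $f\in X$.
\end{itemize}
Then for $1\le p\le k$, $d^{-pn}F_n^*\omega^p$ converges almost surely to a current $T_p(\ff)$, and $f_1^*T_p(\sigma\ff)=d^pT_p(\ff)$. For every positive closed $(p,p)$-current $S$ of mass one, every smooth test form $\phi$ and every $\lambda<d$, we have almost surely
$$\langle d^{-pn}F_n^*S-T_p(\ff),\phi\rangle=O(\lambda^{-n}).$$
\end{theorem}

With $X=\Hd$, this covers every law having a non-zero absolutely continuous part, however much mass it puts near $\Mm$.

For the Green measure we need neither independence nor any regularity of the law, and the obstruction can be identified exactly. A set $E$ is \emph{saturated} for a map $g$ if $g^{-1}(g(E))=E$. The sequence $\ff$ is \emph{exceptional} if some subvariety is saturated for all the $F_n$. This event has probability $0$ or $1$.

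\begin{theorem}\label{th3}
Assume that $\ff$ is almost surely not exceptional. Then there is $\eta>0$ such that, for almost every $\ff$, there are a constant $C(\ff)$ and a probability measure $\mu(\ff)$ giving no mass to subvarieties with
$$|\langle d^{-kn}F_n^*\delta_a-\mu(\ff),\varphi\rangle|\le C(\ff)\,e^{-\eta n}\Lip(\varphi)$$
for all $n$, all $a\in\Pp^k$ and all Lipschitz $\varphi$. In particular $d^{-kn}F_n^*\omega^k\to\mu(\ff)$. No exceptional sequence admits such a measure.

If the $f_n$ are independent with law $\nu$, the assumption holds if and only if no subvariety $E$ satisfies $f^{-1}(E)=E$ for all $f$ in the support of $\nu$ in $\Hd$.
\end{theorem}

Exponential mixing follows (Corollary \ref{mix}). For $k=1$, Theorem \ref{th3} thus removes the integrability hypothesis from the main theorem of \cite{dT1} for all non-exceptional sequences. One might expect the same for the $(1,1)$-current in any dimension. This is false: we give an i.i.d.\ sequence on $\Pp^2$ whose measures converge exponentially fast while $d^{-n}F_n^*\omega$ diverges almost surely (Proposition \ref{ex2}). The example also shows that (b) cannot be weakened to the absence of totally invariant subvarieties. For $p<k$ we do not know whether (a) can be dropped, for instance for a discrete law whose maps have no common invariant subvariety.

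The sufficiency in Theorem \ref{th1} is the argument of \cite{dT1} with a sharper estimate. Theorem \ref{th3} rests on the inverse branches of Briend and Duval \cite{BD}, whose count is uniform over $\Hd$; we turn it into a contraction inequality. Theorem \ref{th2} uses the quasi-potentials of \cite{DS3} and their dependence on parameters, in the spirit of \cite{FW,Vi}. Trading moments for irreducibility is familiar from random matrices \cite{Fu}, and exploiting occasional good steps of a walk is reminiscent of \cite{Go}.

The first section collects deterministic estimates. The second constructs the Green currents and proves Theorems \ref{th1} and \ref{th2}. The third proves Theorem \ref{th3}. The last contains the mixing estimate and the two examples.

\section{Potentials, inverse branches, saturated sets}

We normalize $\omega$ by $\int\omega^k=1$. Positivity of currents is meant in the strong sense, and $\osc=\sup-\inf$. An endomorphism $g$ is finite, surjective and open, also for the Zariski topology. Its fibres are counted with multiplicity, and they depend continuously on $g$ and on the point. We write $\Crit(g)$ for its critical set and $\CV(g)$ for its set of critical values. The operator $g^*$ is continuous on positive closed currents \cite{DS2}.

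\subsection{Potentials}

For $f\in\Hd$, choose a polynomial lift $\tilde f$ with $\max_{\|z\|=1}\|\tilde f(z)\|=1$ and put $u_f=\frac1d\log\|\tilde f(z)\|-\log\|z\|$. Then $\max u_f=0$ and $d^{-1}f^*\omega=\omega+dd^cu_f$. With $F_0=\mathrm{id}$ we take
\begin{equation}\label{eq:Gn}
G_n=\sum_{j=1}^n d^{1-j}\,u_{f_j}\circ F_{j-1}.
\end{equation}

\begin{proposition}\label{pot}
The function $d\,\osc u_f-\rho(f)$ is bounded on $\Hd$.
\end{proposition}

\begin{proof}
Give homogeneous polynomial maps of degree $d$ the sup norm on the unit sphere. Then $\dist(f,\Mm)$ is comparable to the distance from $\tilde f$ to the cone of maps vanishing at some unit vector. If $h(z_0)=0$ and $\|z_0\|=1$, then $\|\tilde f-h\|\ge\|\tilde f(z_0)\|$, with equality for $h=\tilde f-\langle\cdot,z_0\rangle^d\tilde f(z_0)$. That distance is therefore $\min_{\|z\|=1}\|\tilde f(z)\|=e^{-d\,\osc u_f}$.
\end{proof}

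\subsection{Inverse branches}

Let $\Ll_g\varphi(a)$ be the mean of $\varphi$ over $g^{-1}(a)$. This operator preserves continuity, and $\Ll_{h\circ g}=\Ll_h\Ll_g$. Given $f_1,f_2,\dots$ in $\Hd$ and a smooth real function $\varphi$ with $\|d\varphi\|_\infty\le1$, put
$$\varphi_n=\Ll_{F_n}\varphi,\qquad o_n=\osc\varphi_n.$$
The intervals $[\min\varphi_n,\max\varphi_n]$ are nested. The point of the next estimate is that its constants do not depend on the maps.

\begin{proposition}\label{branch}
There are $A=A(k,d)$ and, for small $r>0$, $C_r=C_r(k)$ with the following property. If $1\le l\le n$ and $a$ is at distance more than $r$ from $V=\CV(f_n\circ\dots\circ f_{n-l+1})$, then
$$\Big|\varphi_n(a)-\int\varphi_n\,\omega^k\Big|\le A\sum_{j=l}^{n-1}d^{-j}o_{n-j}+C_r\,d^{-n/2}.$$
\end{proposition}

\begin{proof}
By continuity we may assume $a\notin\CV(F_n)$. Let $b\in B(a,r/2)$, let $\ell$ be a line through $a$ and $b$, and let $\Delta$ be the disc $\ell\cap B(a,r)$. Put $H_j=f_n\circ\dots\circ f_{n-j+1}$ and $H_0=\mathrm{id}$.

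We define families $\mathcal B_j$ of inverse branches of $H_j$ on $\Delta$, with pairwise disjoint images. The family $\mathcal B_0$ consists of the inclusion. For $j<n$, a branch $\beta\in\mathcal B_j$ is \emph{stopped} if $\beta(\Delta)$ meets $\CV(f_{n-j})$. Otherwise it has $d^k$ lifts by $f_{n-j}$, which we put in $\mathcal B_{j+1}$.

Since $H_j(\CV(f_{n-j}))\subset\CV(H_{j+1})$ and $\Delta\cap V=\emptyset$, no branch is stopped for $j<l$. For any $j$, the curve $H_j^{-1}(\ell)$ has degree at most $d^{(k-1)j}$. Its components map onto $\ell\not\subset\CV(F_n)$, so none lies in $\CV(f_{n-j})$. This hypersurface has degree at most $A:=(k+1)(d-1)d^{k-1}$. By Bézout's theorem, at most $Ad^{(k-1)j}$ branches of $\mathcal B_j$ are stopped. On $\Delta$ we have
$$\varphi_n=\sum_{j=l}^{n-1}d^{-kj}\sum_{\beta\in\mathcal B_j\text{ stopped}}\varphi_{n-j}\circ\beta\;+\;d^{-kn}\sum_{\beta\in\mathcal B_n}\varphi\circ\beta,$$
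and the first part has oscillation at most $A\sum_{j=l}^{n-1}d^{-j}o_{n-j}$.

For the second part we use the area--diameter estimate of \cite{BD}:
$$\dist(\beta(a),\beta(b))\le C\area(\beta)^{1/2}.$$
Indeed, $b$ lies in the disc concentric with $\Delta$ of half the radius. The length--area argument gives a circle surrounding this disc whose image has length at most $C\area(\beta)^{1/2}$. By Lelong's inequality, an interior point whose image is at distance $s$ from this curve forces $\area(\beta)\ge s^2/C$.

Now $\mathcal B_n$ has at most $d^{kn}$ elements, of total area at most $d^{(k-1)n}$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:ab}
|\varphi_n(a)-\varphi_n(b)|\le A\sum_{j=l}^{n-1}d^{-j}o_{n-j}+Cd^{-n/2}.
\end{equation}

Outside $\CV(F_n)$, the same inequality gives $i\partial\varphi_n\wedge\bar\partial\varphi_n\le Cd^{-kn}(F_n)_*\omega$. The continuous function $\varphi_n$ is smooth off a hypersurface, so it lies in $W^{1,2}$, with
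$$\|d\varphi_n\|_{L^2}^2\le Cd^{-kn}\int\omega\wedge F_n^*\omega^{k-1}=Cd^{-n}.$$
By Poincaré's inequality, $\|\varphi_n-\int\varphi_n\omega^k\|_{L^1}\le Cd^{-n/2}$. We conclude by averaging \eqref{eq:ab} over $b\in B(a,r/2)$.
\end{proof}

\subsection{Saturated sets}

A set saturated for $h\circ g$ is saturated for $g$, and its image by $g$ is saturated for $h$. The Zariski closure of a saturated set is saturated, because endomorphisms are Zariski open. We shall use two further facts.

\begin{itemize}
\item[(S1)] Let $E$ be a subvariety of dimension $q$, saturated for $g$. Then $g(E)$ has at most as many $q$-dimensional components as $E$. If it has as many, each $q$-dimensional component $Z$ of $E$ is saturated for $g$. Indeed, each component of $g^{-1}(g(Z))$ lies in $E$ and maps onto $g(Z)$, so it equals $Z$.
\item[(S2)] If an irreducible subvariety $Z\not\subset\Crit(f)$ is saturated for $f\in\Hd$, then $\deg f(Z)<\deg Z$. Indeed, $f:Z\to f(Z)$ has degree $d^k$, so $d^k\deg f(Z)=d^{\dim Z}\deg Z$.
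\end{itemize}

\begin{lemma}\label{borel}
The exceptional sequences form a shift-invariant Borel set.
\end{lemma}

\begin{proof}
Invariance follows by taking images and preimages by $f_1$. We claim that $\ff$ is exceptional if and only if there is $e$ such that, for every $n$, some fibre of $F_n$ lies in a hypersurface of degree $e$. For fixed $e$ this is a closed condition on $\ff$.

The condition is clearly necessary. If it holds, the sets of pairs $(V,x)$ with $\deg V=e$ and $F_n^{-1}(F_n(x))\subset V$ are compact, non-empty and nested. For $(V,x)$ in their intersection, the Zariski closure of $\bigcup_nF_n^{-1}(F_n(x))$ lies in $V$ and is saturated for all the $F_n$.
\end{proof}

A \emph{word} is a finite sequence $w=(h_1,\dots,h_n)$ in $\Hd$. It acts by the map $h_n\circ\dots\circ h_1$, and $wv$ denotes $w$ followed by $v$.

\begin{lemma}\label{semigroup}
Let $\Gamma\subset\Hd$ be non-empty. If some subvariety is saturated for all words in $\Gamma$, then some subvariety $E$ satisfies $f^{-1}(E)=E$ for all $f\in\Gamma$.
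\end{lemma}

\begin{proof}
Let $q$ be the largest dimension of a subvariety saturated for all words. Let $\mathcal S$ be the family of irreducible ones of dimension $q$. Take a $q$-dimensional saturated subvariety, and a word minimizing the number of $q$-dimensional components of its image. By (S1) these components belong to $\mathcal S$, so $\mathcal S\ne\emptyset$. Each $f\in\Gamma$ acts injectively on $\mathcal S$.

Fix $f\in\Gamma$. The Zariski closure of the union of the members of $\mathcal S$ contained in $\Crit(f)$ is saturated for all words, so it has dimension at most $q$. These members are thus finite in number. By (S2), the $f$-orbit of each member of $\mathcal S$ visits them infinitely often. By injectivity this orbit is periodic, so $\mathcal S$ is finite. Hence every element of $\Gamma$ permutes $\mathcal S$, and we take for $E$ the union of its members.
\end{proof}

For a subvariety $V$, let $\theta(g,V)$ be the largest proportion of a fibre of $g$ that lies in $V$. Clearly $\theta(h\circ g,V)\le\theta(g,V)$.

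For an irreducible $Z$, let $\tau(g,Z)$ be the proportion lying in $Z$ of the fibre over a generic point of $g(Z)$. We have $\tau(h\circ g,Z)=\tau(g,Z)\,\tau(h,g(Z))$, and $\tau(g,Z)=1$ exactly when $Z$ is saturated for $g$. For $f\in\Hd$, $\tau(f,Z)$ is a multiple of $d^{-k}$. So $\tau(v,Z)\le1-d^{-k}$ for every word $v$ for which $Z$ is not saturated.

Call a non-empty set $\mathcal W$ of words \emph{rich} if for every $w\in\mathcal W$ and every irreducible subvariety $Z$ there is $v$ such that $wv\in\mathcal W$ and $Z$ is not saturated for $v$. There are two examples. The prefixes of a non-exceptional sequence form a rich set, since all its shifts are non-exceptional. By Lemma \ref{semigroup}, so do all the words in a set $\Gamma$ with no common totally invariant subvariety.

\begin{lemma}\label{escape}
Let $\mathcal W$ be rich. For every $w\in\mathcal W$, every subvariety $V$ and every $\epsilon>0$, there is $v$ with $wv\in\mathcal W$ and $\theta(v,V)<\epsilon$.
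\end{lemma}

\begin{proof}
We use induction on $\dim V$. Apply richness repeatedly to the successive images of the components $Z$ of $V$. This gives $v_1$ with $wv_1\in\mathcal W$ and $\sum_Z\tau(v_1,Z)<\epsilon/2$. There is then an algebraic set $V'$, with $\dim V'<\dim V$ and empty if $V$ is finite, such that each fibre of $v_1$ over a point outside $V'$ has proportion less than $\epsilon/2$ in $V$. By induction, choose $v_2$ with $wv_1v_2\in\mathcal W$ and $\theta(v_2,V')<\epsilon/2$. The word $v=v_1v_2$ works.
\end{proof}

\section{Construction of the random Green currents}

\subsection{The Green current with continuous potential}

We prove Theorem \ref{th1}. Assume (i). By Proposition \ref{pot}, $\|u_{f_n}\|_\infty=O(e^{\epsilon n})$ for every $\epsilon>0$, so \eqref{eq:Gn} gives (iii). Clearly (iii) implies (ii).

Since $F_{n-1}$ is surjective, $d^{1-n}\osc u_{f_n}\le\osc G_n+\osc G_{n-1}$. Under (ii) we thus have $\limsup\frac1n\log\rho(f_n)\le\log d$ with positive probability. Tanny's theorem \cite{Ta} states that for a non-negative stationary ergodic sequence $(Y_n)$, $\limsup Y_n/n$ is almost surely $0$ or almost surely $+\infty$. This gives (i).

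By the Borel--Cantelli lemmas, $\Ex\log\rho(f_1)<\infty$ implies (i), and the converse holds for independent maps. Under (iii), the current $T=\omega+dd^c\lim G_n$ satisfies (iv).

Finally assume independence and (iv). Let $w_n$ be a potential of $T(\sigma^n\ff)$. Up to a constant, $w_0=G_n+d^{-n}w_n\circ F_n$. Choose $M$ with $\Prob(\osc w_0>M)\le1/4$, and let $n_0$ be the first $n$ with $\osc G_n>2M$. The events $\{n_0=n\}$ and $\{\osc w_n\le M\}$ are independent, and on their intersection $\osc w_0>M$. Summing over $n$ gives $\frac34\Prob(n_0<\infty)\le\frac14$, which implies (ii). \qed

\subsection{Currents of all orders without integrability}

We turn to Theorem \ref{th2}. Replace $X$ by its regular part, a connected manifold which still satisfies (b). For $t\in X^L$, let $g_t$ be the map defined by the word $t$. The key estimate is uniform both in the past $Q$ and in the future $R$.

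\begin{proposition}\label{pivot}
There are $L\ge1$, a compact set $K\subset X$ with $\nu(K)>0$, and a constant $C$ with the following property. For every endomorphism $Q$ of any degree $D\ge1$, every positive closed $(p,p)$-current $R$ of mass one and every smooth real test form $\phi$,
$$\int_{K^L}D^{-p}\,\big|\langle (g_t\circ Q)^*(R-\omega^p),\phi\rangle\big|\,d\nu^{\otimes L}(t)\le\frac CD\|\phi\|_{C^2}.$$
\end{proposition}

Let us first deduce the theorem. Put $a_n=d^{-pn}\langle F_n^*\omega^p,\phi\rangle$ and $b_n=d^{-pn}\langle F_n^*S,\phi\rangle$. Let $I_j$ be the indicator of the event $f_{j+1},\dots,f_{j+L}\in K$. For $n\ge j+L$, condition on the maps outside this block. Apply the proposition with $Q=F_j$, and with $R$ the normalized pull-back of $S$ by $f_n\circ\dots\circ f_{j+L+1}$. We get
$$\Ex\big[I_j\,|b_n-a_{j+L}|\big]\le Cd^{-j},$$
and the same holds with $a_n$ in place of $b_n$. Given $1<\lambda<d$, choose $\gamma<1$ with $d^\gamma>\lambda$. Then
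$$\sum_n\lambda^n\sum_{\gamma n\le j\le n-L}I_j\,\big(|b_n-a_{j+L}|+|a_n-a_{j+L}|+|a_{n+1}-a_{j+L}|\big)$$
has finite expectation. By the ergodic theorem, almost surely for all large $n$ some $j$ in the inner sum has $I_j=1$. Hence
$$|a_{n+1}-a_n|+|b_n-a_n|=O(\lambda^{-n})\quad\text{almost surely.}$$
A countable dense family of test forms gives the convergence of the currents. Invariance follows from the continuity of $f_1^*$. This proves Theorem \ref{th2}, granted the proposition.

For the latter we need a lemma. For $x\in\Pp^k$, define $e_x:X^l\to\Pp^k$ by $e_x(s)=g_s(x)$.

\begin{lemma}\label{subm}
There are $l\ge1$ and $s_1^0,\dots,s_{k+1}^0\in X^l$ with the following property. For any $x_0\in\Pp^k$, put $x_j=g_{s_j^0}(x_{j-1})$. Then for some $j$ the map $e_{x_{j-1}}$ is a submersion at $s_j^0$.
\end{lemma}

\begin{proof}
Let $Z_l$ be the set of $x$ for which $e_x$ has rank less than $k$ at every point of $X^l$. These sets are algebraic and decreasing, and $f(Z_{l+1})\subset Z_l$ for $f\in X$. So they stabilize to a set $Z$ with $f(Z)\subset Z$ for all $f\in X$.

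Let $x$ be a fixed point of some element of $X$. The Zariski closures $Y_l$ of $e_x(X^l)$ are irreducible and increasing, and $f(Y_l)\subset Y_{l+1}$ for $f\in X$. They stabilize, and by (b) their limit is $\Pp^k$. Thus $x\notin Z$, and (b) forces $Z=\emptyset$. Fix $l$ with $Z_l=\emptyset$.

For given $x_0$ and $s_1,\dots,s_{j-1}$, the points $s_j$ where $e_{x_{j-1}}$ is not a submersion form a proper algebraic subset of $X^l$. So the $(s_1,\dots,s_{k+1})$ that fail for $x_0$ form an algebraic set of codimension at least $k+1$. As $x_0$ runs over $\Pp^k$, these sets cannot cover $(X^l)^{k+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pivot}]
Take $L=l(k+1)$, $t^0=(s_1^0,\dots,s_{k+1}^0)$ and $q=k-p+1$. No constant below depends on $Q$ or $R$.

By \cite[Theorem 2.3.1]{DS3}, $R=\omega^p+dd^cU$, where $U$ is a negative current whose mass is bounded by a constant depending only on $k$. Regularize $R$ and $U$ by convolution on the unitary group. By Fatou's lemma and the continuity of pull-backs, we may then assume that both are smooth. Define on $X^L$
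$$v(t)=D^{1-p}\int(g_t\circ Q)^*U\wedge\omega^q\le0.$$
Integration by parts bounds the integrand of the proposition by $CD^{-1}\|\phi\|_{C^2}|v(t)|$. It remains to bound $\int_{K^L}|v|\,d\nu^{\otimes L}$.

\smallskip
\emph{Step 1: $v$ is uniformly quasi-psh.} Let $e(x,t)=g_t(Q(x))$, let $\pi(x,t)=t$, and let $\alpha$ be a Kähler form on $X^L$. Over any compact subset of $X^L$ we have $e^*\omega\le C(Q^*\omega+\alpha)$. With $\omega^q$ taken in the variable $x$, it follows that
\begin{align*}
dd^cv&=D^{1-p}\pi_*\big(e^*(R-\omega^p)\wedge\omega^q\big)\\
&\ge-CD^{1-p}\Big(\int Q^*\omega^{p-1}\wedge\omega^q\Big)\alpha=-C\alpha.
\end{align*}

\emph{Step 2: $\|h^*U\|_{L^1}$ is bounded for $h$ in a compact set of endomorphisms of degree $D'$.} Write $\omega_h=h^*\omega/D'=\omega+dd^cu_h$. The integral $\int h^*U\wedge\omega_h^q=D'^{\,k-q}\int U\wedge\omega^q$ is bounded. So is
$$\int h^*U\wedge(\omega_h^q-\omega^q)=\sum_{i=0}^{q-1}\int u_h\,h^*(R-\omega^p)\wedge\omega^i\wedge\omega_h^{q-1-i},$$
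whose modulus is at most $2qD'^{\,p}\|u_h\|_\infty$. Since $h^*U$ is negative, this controls its $L^1$ norm.

\smallskip
\emph{Step 3: $v$ is bounded in $L^1$ near $t^0$.} Fix $x_0$ and take $j$ from Lemma \ref{subm}. For $t=(s_1,\dots,s_{k+1})$, write $g_t=h\circ g_{s_j}\circ h'$. For $t$ near $t^0$ we have the pointwise bound
$$|g_t^*U|(y)\le C\,|h^*U|\big(g_{s_j}(h'(y))\big).$$
When $y$ is near $x_0$, the map $s_j\mapsto g_{s_j}(h'(y))$ is a submersion near $s_j^0$. It sends Lebesgue measure on a small ball to a measure with uniformly bounded density. Integrate first in $s_j$ and use Step 2. By compactness of $\Pp^k$, we obtain a neighbourhood $O$ of $t^0$ such that $\sup_y\int_O|g_t^*U|(y)\,dt\le C$. Therefore
$$\int_O|v|\,dt\le CD^{1-p}\int_{\Pp^k}\Big(\int_O|g_t^*U|(Q(x))\,dt\Big)\,Q^*\omega^{p-1}\wedge\omega^q\le C.$$
As $X^L$ is connected and $v\le0$, Step 1 and the compactness theorem for psh functions show that the functions $v$ are bounded in $L^1_{\rm loc}(X^L)$.

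\smallskip
\emph{Step 4: choice of $K$.} By (a), there are a coordinate ball $W\Subset X$ and a compact subset of $W$ on which $\nu$ is not carried by a pluripolar set. By Cegrell's decomposition \cite[Theorem 6.3]{Ce}, a compactly supported positive measure in $W$ is the sum of a measure carried by a pluripolar set and of a measure absolutely continuous with respect to $(dd^c\psi)^{\dim X}$, for some bounded psh function $\psi$. So there is a compact $K\subset W$ with $\nu(K)>0$ and $\nu|_K\le C(dd^c\psi)^{\dim X}$.

The Chern--Levine--Nirenberg inequality gives $\int_K|w|\,d\nu\le C\|w\|_{L^1(W)}$ for $w$ psh on $W$. Apply it in each of the $L$ variables to $v+C\|t\|^2$, which is psh on $W^L$ by Step 1 and bounded in $L^1(W^L)$ by Step 3. This gives the required bound.
\end{proof}

\section{A convergence theorem}

We prove Theorem \ref{th3}, starting with a statement valid for every sequence. With $A$ as in Proposition \ref{branch}, fix $l\ge2$ such that $8A\sum_{j\ge l}2^{-j/2}\le1/4$. Let $m\ge1$, $L=l+m$, and let $r>0$ be small.

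A word $(h_1,\dots,h_L)$ is \emph{good} if, in each fibre of $h_L\circ\dots\circ h_{l+1}$, a proportion at most $1/16$ lies within distance $r$ of $\CV(h_l\circ\dots\circ h_1)$. Let $\kappa(n)$ be the largest number of disjoint good blocks of consecutive maps in $(f_1,\dots,f_n)$.

\begin{theorem}\label{det}
There is $M=M(k,d,m,r)$ such that, for every sequence in $\Hd$, every Lipschitz function $\varphi$ and every $n$,
$$\osc\Ll_{F_n}\varphi\le M\,2^{-\kappa(n)}\Lip(\varphi).$$
\end{theorem}

\begin{proof}
By approximation, assume that $\varphi$ is smooth and $\|d\varphi\|_\infty\le1$. Take $M=\max(\operatorname{diam}\Pp^k,4C_rd^{m/2})$. We prove $o_n\le M2^{-\kappa(n)}$ by induction on $n$. The case $n=0$ is clear, and so is the case $\kappa(n)=\kappa(n-1)$, since $o_n\le o_{n-1}$.

Otherwise a good block ends at time $n$. The value $\varphi_n(a)$ is the mean of $\varphi_{n-m}$ over a fibre of $f_n\circ\dots\circ f_{n-m+1}$. Proposition \ref{branch}, at time $n-m$, applies to all but a proportion $1/16$ of this fibre. At the other points $|\varphi_{n-m}-\int\varphi_{n-m}\,\omega^k|\le o_{n-m}$. Hence
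$$o_n\le\frac18\,o_{n-m}+2A\sum_{j=l}^{n-m-1}d^{-j}o_{n-m-j}+2C_rd^{-(n-m)/2}.$$
The ends of disjoint blocks are at least $L$ apart, so $\kappa(n-i)\ge\kappa(n)-\lceil i/L\rceil$. In particular
$$\kappa(n-m)\ge\kappa(n)-1,\qquad\kappa(n-m-j)\ge\kappa(n)-2-j/2,\qquad\kappa(n)\le n/2.$$
The induction hypothesis now gives
$$2^{\kappa(n)}o_n\le\frac M4+8AM\sum_{j\ge l}2^{-j/2}+2C_rd^{m/2}\le M.\qedhere$$
\end{proof}

\subsection{Construction of the Green measure}

Suppose that the prefixes of the sequences in some subset of the support of $\Prob$ form a rich set. This is so if $\ff$ is almost surely non-exceptional, since the support then contains a non-exceptional sequence. It is also so for i.i.d.\ maps with no common totally invariant subvariety.

Choose a word $w$ of length $l$ in this rich set. Lemma \ref{escape} gives a word $v$, of some length $m\ge1$, such that $wv$ is in the set and $\theta(v,\CV(w))<1/16$. For $r$ small, all words near $wv$ are good. Otherwise there would be words $w_iv_i\to wv$ and points $a_i\to a$ with more than $1/16$ of $v_i^{-1}(a_i)$ within $1/i$ of $\CV(w_i)$. In the limit, at least $1/16$ of $v^{-1}(a)$ would lie in $\CV(w)$, a contradiction.

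So $(f_1,\dots,f_L)$ is good with probability at least some $c>0$. By Birkhoff's theorem, $\liminf\kappa(n)/n\ge c/L$ almost surely. By Theorem \ref{det}, the nested intervals $[\min\varphi_n,\max\varphi_n]$ shrink to a point, which we denote by $\langle\mu(\ff),\varphi\rangle$. This defines a probability measure, measurable in $\ff$. It satisfies the estimate of Theorem \ref{th3} for any $\eta<(c/L)\log2$.

Write $\mu_n=\mu(\sigma^n\ff)$. Passing to the limit gives
\begin{equation}\label{eq:inv}
F_n^*\mu_n=d^{kn}\mu_0 .
\end{equation}
If $\ff$ is not exceptional, Lemma \ref{escape} applied to its prefixes gives $\mu_0(V)\le\theta(F_n,V)\to0$ for every subvariety $V$.

Conversely, let $E$ be a subvariety saturated for all the $F_n$, and let $x\in E$. The measures $F_n^*\delta_{F_n(x)}$ are carried by $E$. So any measure satisfying the estimate of Theorem \ref{th3} is carried by $E$. This proves the first part of the theorem.

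\subsection{The independent case}

Let $\Gamma$ be the support of $\nu$. If $\Gamma$ has a common totally invariant subvariety, almost every sequence is exceptional. Suppose that it has none. We have just constructed $\mu(\ff)$ in this case. Put $\bar\mu=\Ex\,\mu(\ff)$. By \eqref{eq:inv} and independence, $\bar\mu=\Ex[d^{-kn}F_n^*\bar\mu]$.

We claim that $\bar\mu$ gives no mass to subvarieties. Otherwise, among the irreducible subvarieties of positive mass and smallest dimension, choose $Z$ of largest mass. It exists because two distinct ones meet in a null set. Then
$$d^{-kn}F_n^*\bar\mu(Z)=\tau(F_n,Z)\,\bar\mu(F_n(Z))\le\tau(F_n,Z)\,\bar\mu(Z).$$
Taking expectations, we see that $Z$ is almost surely saturated for $F_n$. This is a closed condition, so $Z$ is saturated for all words in $\Gamma$, contrary to Lemma \ref{semigroup}.

Since $\mu_n$ is independent of $f_n$, the claim gives $\mu_n(\CV(f_n))=0$ almost surely, for all $n\ge1$. Now let $\ff$ be exceptional. By (S1), for some $n$ an irreducible subvariety $Z$ is saturated for all the prefixes of $\sigma^n\ff$. By (S2), after increasing $n$ and replacing $Z$ by its image, we have $Z\subset\Crit(f_{n+1})$. The subvariety $f_{n+1}(Z)\subset\CV(f_{n+1})$ is saturated for all the prefixes of $\sigma^{n+1}\ff$, so it carries $\mu_{n+1}$. This has probability zero, which completes the proof of Theorem \ref{th3}. \qed

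\section{Random mixing and examples}

\subsection{Random mixing}

\begin{corollary}\label{mix}
Under the assumption of Theorem \ref{th3}, for almost every $\ff$, all $n$, all $\varphi\in L^1(\mu_n)$ and all Lipschitz $\psi$,
$$|\langle\mu_0,(\varphi\circ F_n)\,\psi\rangle-\langle\mu_n,\varphi\rangle\langle\mu_0,\psi\rangle|\le C(\ff)\,e^{-\eta n}\|\varphi\|_{L^1(\mu_n)}\Lip(\psi).$$
\end{corollary}

\begin{proof}
By \eqref{eq:inv}, the left side equals $|\langle\mu_n,\varphi\,(\Ll_{F_n}\psi-\langle\mu_0,\psi\rangle)\rangle|$. Apply Theorem \ref{th3}.
\end{proof}

The mixing theorem of \cite{dT1} has a factor involving the sup norm of a potential of the Green current at time $n$. No such quantity appears here. This matters, because for i.i.d.\ maps with $\Ex\log\rho(f_1)=\infty$ there is no invariant family of currents with bounded potentials, by Theorem \ref{th1}.

\subsection{Two examples}

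Both examples use the following remark. Let $Y_n$ be symmetric i.i.d.\ real variables with $\Ex\log^+|Y_1|=\infty$, and let $s_n=\sum_{j\le n}d^{-j}Y_j$. By the Borel--Cantelli lemma the terms of this sum are almost surely unbounded. Symmetry and Kolmogorov's zero-one law then give
\begin{equation}\label{eq:osc}
\limsup s_n=+\infty,\qquad\liminf s_n=-\infty\qquad\text{almost surely.}
\end{equation}

\begin{proposition}\label{ex1}
Let $\xi\ge0$ be any random variable with $\Ex\log^+\xi=\infty$. For all $k\ge1$ and $d\ge2$ there is an i.i.d.\ sequence, with $\rho(f_1)$ distributed as $\xi$ up to a bounded error, such that $d^{-n}F_n^*\omega$ diverges almost surely. There is also such a sequence, stationary and ergodic, in which $f_{n+1}$ is a fixed Borel function of $f_n$.
\end{proposition}

\begin{proof}
Take $f_n=[c_nz_0^d:z_1^d:\dots:z_k^d]$ with $c_n=e^{Y_n}$, where $Y_n=\pm\xi_n$ are independent copies of $\xi$ with independent fair signs. By Proposition \ref{pot}, $\rho(f_n)=\xi_n+O(1)$. For the obvious lifts,
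$$d^{-n}\log\|\tilde F_n\|=\max(\log|z_0|+s_n,\log|z_1|,\dots,\log|z_k|)+o(1)$$
uniformly. By \eqref{eq:osc}, the currents have the two distinct cluster values $[z_0=0]$ and $dd^c\log\max_{j\ge1}|z_j|$.

The arguments of the $c_n$ play no role in this computation. For the last assertion, let $\arg c_n$ be a fixed injective Borel function of $(Y_j)_{j\ge n}$.
\end{proof}

\begin{proposition}\label{ex2}
There is an i.i.d.\ sequence of quadratic endomorphisms of $\Pp^2$ such that:
\begin{itemize}
\item its law is absolutely continuous on an irreducible algebraic family;
\item the maps in the support have no common totally invariant subvariety, so that Theorem \ref{th3} applies;
\item $2^{-n}F_n^*\omega$ diverges almost surely.
\end{itemize}
\end{proposition}

\begin{proof}
Give $\Cc^3$ the max norm and let $\epsilon=1/100$. Choose the following data independently:
\begin{itemize}
\item linear forms $a_1,a_2,a_3$, uniformly among those of norm at most $\epsilon$;
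\item $\xi\ge1$ with $\Prob(\xi>t)=t^{-1/2}$ for $t\ge1$;
\item a fair sign and a uniform argument.
\end{itemize}
Let $c$ have this argument and $\log|c|=\pm e^\xi$, and put $\gamma=\exp(-e^{2\xi})$. The map
$$\tilde f(x,y,z)=\big(c\,(x^2+za_1),\ y^2+za_2,\ \gamma z(z+a_3)\big)$$
vanishes only at $0$. The law of $f$ is absolutely continuous on the family of maps $[cx^2+zb_1:y^2+zb_2:zb_3]$, with $b_i$ linear.

Let $E$ be a totally invariant subvariety for the whole support. As the $a_i$ vary, the images of a point with $z\ne0$ fill an open set. So $E\subset\{z=0\}$. Let $P\in E$. The line $\{z+a_3=0\}$ is mapped onto $\{z=0\}$. We can choose $a_3$ so that these two lines meet at a single point whose image is not $P$, because $f$ restricted to $\{z=0\}$ does not depend on $a_3$. Then $P$ has a preimage with $z\ne0$, a contradiction.

Let $\Xi_n=\max_{j\le n}\xi_j$. Since $\Prob(\Xi_n\le n^{3/2})\le\exp(-n^{1/4})$, almost surely $\Xi_n>n^{3/2}$ for large $n$. Also $s_n=\sum_{j\le n}2^{-j}\log|c_j|$ satisfies \eqref{eq:osc} and $|s_n|\le e^{\Xi_n}$. Fix a sequence with these properties. For $0<\delta<1/8$, let
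$$\Omega=\{1/2<|x|<2,\ 1/2<|y|<2,\ |z|<\delta\}.$$
For a point of $\Omega$, write $(x_n,y_n,z_n)$ for its image by $\tilde F_n$. Let $M_n$ and $m_n$ be the larger and the smaller of $|x_n|$ and $|y_n|$. We claim that, for $\delta$ small,
\begin{equation}\label{eq:trap}
|z_n|M_n\le m_n^2\qquad\text{on $\Omega$, for all }n.
\end{equation}
This holds for $n=0$. Suppose that it holds at all times $j<n$. At such a time $|z_j|\le M_j$, and the terms $za_1$ and $za_2$ have modulus at most $\epsilon m_j^2$. Hence for $j\le n$,
\begin{equation}\label{eq:xy}
\big|2^{-j}\log|x_j|-\log|x|-s_j\big|\le2\epsilon,\qquad\big|2^{-j}\log|y_j|-\log|y|\big|\le2\epsilon.
\end{equation}
So $|\log M_j|$ and $|\log m_j|$ are at most $2^j(1+e^{\Xi_n})$. Moreover $|z_{j+1}|\le2\gamma_{j+1}|z_j|M_j$ for $j<n$, and $\gamma_1\cdots\gamma_n\le\exp(-e^{2\Xi_n})$. Therefore
$$\log\frac{|z_n|M_n}{m_n^2}\le\log\delta-e^{2\Xi_n}+5\cdot2^n(1+e^{\Xi_n}).$$
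The sum of the last two terms tends to $-\infty$. So a small $\delta$, independent of $n$, makes the right side negative for all $n\ge1$. This proves \eqref{eq:trap}.

By \eqref{eq:trap} and \eqref{eq:xy}, for large $n$ we have on $\Omega$
$$\big|2^{-n}\log\|\tilde F_n\|-\max(\log|x|+s_n,\log|y|)\big|\le3\epsilon.$$
If the currents converged, these potentials would converge in $L^1(\Omega)$ after subtraction of constants. By \eqref{eq:osc}, the limit would be within $3\epsilon$ of $\log|x|$ plus a constant, and also within $3\epsilon$ of $\log|y|$ plus a constant. This is impossible, since $\log|x/y|$ has oscillation $4\log2$ on $\Omega$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} T. Bayraktar, \emph{Ergodic properties of random holomorphic endomorphisms of $\Pp^k$}, arXiv:1305.6342.

\bibitem{BD} J.-Y. Briend and J. Duval, \emph{Deux caractérisations de la mesure d'équilibre d'un endomorphisme de $\Pp^k(\Cc)$}, Publ. Math. IHÉS 93 (2001), 145--159.

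\bibitem{Ce} U. Cegrell, \emph{Pluricomplex energy}, Acta Math. 180 (1998), 187--217.

\bibitem{dT1} H. de Thélin, \emph{Endomorphismes aléatoires dans les espaces projectifs I}, arXiv:1205.1601.

\bibitem{dT2} H. de Thélin, \emph{Endomorphismes aléatoires dans les espaces projectifs II}, arXiv:1209.3597.

\bibitem{DS1} T.-C. Dinh and N. Sibony, \emph{Distribution des valeurs de transformations méromorphes et applications}, Comment. Math. Helv. 81 (2006), 221--258.

\bibitem{DS2} T.-C. Dinh and N. Sibony, \emph{Pull-back of currents by holomorphic maps}, Manuscripta Math. 123 (2007), 357--371.

\bibitem{DS3} T.-C. Dinh and N. Sibony, \emph{Super-potentials of positive closed currents, intersection theory and dynamics}, Acta Math. 203 (2009), 1--82.

\bibitem{DS4} T.-C. Dinh and N. Sibony, \emph{Equidistribution speed for endomorphisms of projective spaces}, Math. Ann. 347 (2010), 613--626.

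\bibitem{DFT} J. Doyle, P. Fili and B. Tobin, \emph{Stochastic equidistribution and generalized adelic measures}, arXiv:2111.08905.

\bibitem{FS1} J. E. Forn{\ae}ss and N. Sibony, \emph{Complex dynamics in higher dimension II}, Ann. of Math. Stud. 137 (1995), 135--182.

\bibitem{FS2} J. E. Forn{\ae}ss and N. Sibony, \emph{Random iterations of rational functions}, Ergodic Theory Dynam. Systems 11 (1991), 687--708.

\bibitem{FW} J. E. Forn{\ae}ss and B. Weickert, \emph{Random iteration in $\Pp^k$}, Ergodic Theory Dynam. Systems 20 (2000), 1091--1109.

\bibitem{Fu} H. Furstenberg, \emph{Noncommuting random products}, Trans. Amer. Math. Soc. 108 (1963), 377--428.

\bibitem{Go} S. Gouëzel, \emph{Exponential bounds for random walks on hyperbolic spaces without moment conditions}, Tunis. J. Math. 4 (2022), 635--671.

\bibitem{Jo} M. Jonsson, \emph{Ergodic properties of fibered rational maps}, Ark. Mat. 38 (2000), 281--317.

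\bibitem{Pe} H. Peters, \emph{Non-autonomous dynamics of holomorphic mappings in projective space}, arXiv:math/0401200.

\bibitem{RS} A. Russakovskii and B. Shiffman, \emph{Value distribution for sequences of rational mappings and complex dynamics}, Indiana Univ. Math. J. 46 (1997), 897--932.

\bibitem{Si} D. Simmons, \emph{Random iteration of rational functions}, arXiv:1303.2705.

\bibitem{Ta} D. Tanny, \emph{A zero-one law for stationary sequences}, Z. Wahrscheinlichkeitstheorie verw. Gebiete 30 (1974), 139--148.

\bibitem{Vi} G. Vigny, \emph{Hyperbolic measure of maximal entropy for generic rational maps of $\Pp^k$}, arXiv:1112.0501.

\end{thebibliography}

\end{document}
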